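# One contour for every shift: a short proof of Kieburg's hard edge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieburg computed the hard edge limit of the correlation kernel of $G(H-nx)G^*$, where $G$ is a multiplicative Pólya ensemble and $H$ is a GUE matrix. His proof is a saddle point analysis with $n$-dependent contours, carried out separately in four ranges of the shift $x$. We prove the full theorem with one contour construction that is independent of $n$ and works for every $x$. The contour is the minimum modulus curve of $ue^{u^2/2-xu}$. On it, the error term vanishes by dominated convergence, so no local analysis is needed, even at the soft edges $x=\pm2$.

## 1. Introduction

### The setting

Let $H$ be an $n\times n$ GUE matrix with density proportional to $\exp(-\operatorname{tr}H^2/2n)$. Let $G$ be an independent multiplicative Pólya ensemble with weight $\omega_n\ge0$. That is, $G$ is bi-unitarily invariant and its squared singular values have density proportional to
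$$\prod_{i<j}(\lambda_j-\lambda_i)\,\det\big[(-\lambda_i\partial_{\lambda_i})^{j-1}\omega_n(\lambda_i)\big]_{i,j=1}^n ,$$
where the functions in the determinant have finite moments of orders $0,\dots,n-1$.

We work under the hypotheses of [1, Assumptions 2.2]. The Mellin transform $M_n(s)=\int_0^\infty\omega_n(\lambda)\lambda^{s-1}d\lambda$ continues holomorphically to $\mathbb C\setminus\big((-\infty,1)\cup(n,\infty)\big)$, and, with constants independent of $n$:

- **(A1)** $M_n(s)$ has a limit $M(s)$ for every $s\notin(-\infty,1)$.
- **(A2)** $1/M_n(s)\le C$ for $s\in[1,n]$.
- **(A3)** $|M_n(s)|\le C(\theta)$ on the ray $\arg(s-1)=\theta$, for $\pi/2\le\theta<\pi$.

We understand $C(\theta)$ to be locally bounded in $\theta$. This is implicit in [1], where (A3) serves to rotate a contour across these rays (Lemma 2.5) and the limit kernel is defined through the rotated integral. We need only $\theta\le3\pi/4$.

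Put $V(u)=u^2/2-xu$ and
$$J_n(z)=\sum_{j=0}^{n-1}\frac{(-z)^j}{j!\,M_n(j+1)},\qquad k_n(w)=\int_0^\infty\omega_n(\lambda)\,e^{-w/\lambda}\,\frac{d\lambda}{\lambda}\quad(\operatorname{Re}w>0).$$
The theorem concerns the correlation kernel of $G(H-nx)G^*$. For real $b\neq0$ it is
$$K_n(a,b)=\int_{\operatorname{sgn}b+i\mathbb R}\frac{du}{2\pi i}\oint_{|v|=1}\frac{dv}{2\pi i}\;\frac{1-(u/v)^n}{v-u}\,e^{n(V(u)-V(v))}\,J_n(-av)\,k_n(bu).\tag{1}$$

This exact formula is also the starting point of [1], in the variables $z=-iu$, $z'=-iv$. It comes from two earlier finite-$n$ results. The kernel of $H-nx$ is (1) with $e^{av-bu}$ in place of $J_n(-av)k_n(bu)$ [3, Corollary III.3]. Multiplication by $G$ and $G^*$ replaces $a^j$ by $a^j/M_n(j+1)$ and takes the Mellin convolution with $\omega_n$ in $b$ [2, Proposition IV.8].

Let $D=\{w\ne0:|\arg w|\le\pi\}$ be the slit plane together with both banks of the slit. Lemma 1 shows that $J_n$ and $k_n$ have limits $J$ on $\mathbb C$ and $k$ on $D$. Define
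$$\tilde J(y)=\frac{k(ye^{-i\pi})-k(ye^{i\pi})}{2\pi i}\quad(y>0),\qquad K^G(y_1,y_2)=\int_0^1J(y_1t)\,\tilde J(y_2t)\,dt .$$
In [1], the functions $J$, $\tilde J$, $k(iz)$ and $K^G$ are written $J\omega^{(\infty)}$, $\tilde J\omega^{(\infty)}$, $K\omega^{(\infty)}(z)$ and $K^{(G)}_\infty$.

Finally, let $g=\xi+i\eta$ be the root of $g^2-xg+1=0$ with $|g|\le1$ and $\eta\ge0$. Thus $\xi$ is the real part of the Green function of the semicircle law at $x$, and $\eta/\pi$ is the semicircle density at $x$.

**Theorem** (Kieburg [1, Theorem 3.2]). *Assume (A1)–(A3). For every $x\in\mathbb R$ and all $a,b\in\mathbb R\setminus\{0\}$,*
$$\lim_{n\to\infty}K_n(a,b)=\mathbf 1_{\{\xi b<0\}}\,|\xi|\,K^G(-\xi a,|\xi b|)+\frac{\eta}{2\pi}\int_{-1}^1J\big(-a(\xi+i\eta t)\big)\,k\big(b(\xi+i\eta t)\big)\,dt.\tag{2}$$
*The last term is zero when $\eta=0$.*

### Previous work

Forrester, Ipsen and Liu [4] treated $x=0$ with $G$ a product of Ginibre matrices, and Liu [5] added an external source to $H$. Later papers on hard edges of Pólya ensembles [6, 7, 8] study other limits. To my knowledge, Kieburg's is the only proof of the general theorem.

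That proof writes $K_n$ as a residue term plus a remainder. It treats the remainder separately for $x=0$, $0<|x|<2$, $|x|=2$ and $|x|>2$. The last three cases split according to the sign of $bx$, and for $bx<0$ the contour has three $n$-dependent parts. This leaves thirteen integrals to estimate, several of which are subdivided again. A further saddle point analysis is used to bound $k_n$.

### What is new

We keep from [1] the rotated Mellin–Barnes integral, the circle $|v|=|g|$, and the splitting into residue and remainder. The general scheme of separating two contours by a level set and keeping the residue is standard; see Okounkov [9, §3]. The simplification comes from three changes.

1. **The contour.** On each circle about $0$ we take the points where $|ue^{V(u)}|$ is smallest. Completing a square gives the required inequalities for both variables and all $x$ at once (Lemma 2). The resulting contour consists of a real segment and a vertical line, and these produce exactly the two terms of (2).
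2. **No local analysis.** The contour is fixed, so the remainder has a majorant that decreases with $n$. One application of dominated convergence replaces the thirteen estimates. It does not matter whether the saddle point is degenerate or the contours are tangent.
3. **One inequality for $\Gamma$.** Inequality (4) replaces the saddle point analysis of $k_n$.

Sections 2 and 3 contain the whole proof and use no lemma of [1]. They also show that the convergence, which is pointwise in [1], is locally uniform in $(a,b)\in\mathbb C\times(\mathbb R\setminus\{0\})$. Throughout, $C$ and $c$ denote positive constants independent of $n$.

## 2. The functions $J_n$ and $k_n$

**Lemma 1.**

(a) *$J_n$ converges locally uniformly to an entire function $J$.*

(b) *$k_n$ extends continuously to $D$, holomorphically in the interior, and converges locally uniformly on $D$ to a function $k$. Moreover,*
$$|w\,k_n(w)|\le C\exp(e^\pi|w|)\ \text{ on }D,\qquad w\,k(w)\to0\ \text{ as }w\to0\text{ in }D.\tag{3}$$

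(c) *$\int_0^1|k(ye^{i\varphi})|\,dy<\infty$ for $|\varphi|\le\pi$.*

*Proof.* (a) By (A1) and (A2), the terms of the series converge and are dominated by $C|z|^j/j!$.

(b) Consider the two sectors $s=1-\sigma+it$, $0\le\sigma\le|t|$. There $|M_n|\le C$, by (A3) and complex conjugation. Stirling's formula holds uniformly in these sectors. Also $|s|\ge|t|$, and $|\arg s|\ge\arctan|t|$, which tends to $\pi/2$. Hence
$$|\Gamma(s)|\le C|s|^{1/2-\sigma}e^{\sigma-|t\arg s|}\le Ce^{-|t|}(e/|t|)^\sigma .$$
Since $\sigma\le|t|$ and $(eA/\sigma)^\sigma\le e^A$, we obtain
$$|\Gamma(s)|\,A^\sigma\le Ce^{A-|t|}\qquad\text{for all }A>0.\tag{4}$$

For $w>0$, insert $e^{-w/\lambda}=\frac1{2\pi i}\int_{1+i\mathbb R}\Gamma(s)(w/\lambda)^{-s}ds$ into the definition of $k_n$ and apply Fubini's theorem. By (4) with $A=w$, we may bend the line into $L=\{1-|t|+it:t\in\mathbb R\}$. This gives
$$w\,k_n(w)=\frac1{2\pi i}\int_LM_n(s)\,\Gamma(s)\,w^{1-s}\,ds.\tag{5}$$

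For any $w\in D$, the integrand of (5) is bounded in modulus by
$$C|\Gamma(s)|\,(e^\pi|w|)^{|t|}\le C\exp(e^\pi|w|-|t|),$$
again by (4). This gives the extension and the bound in (3). By (A1) and dominated convergence, $k_n\to k$ locally uniformly, where $k$ is given by (5) with $M$ in place of $M_n$. The left side of the last display decreases to $0$ as $|w|\to0$ for each $t\neq0$, so $wk(w)\to0$.

(c) On the positive axis $k_n\ge0$ and $\int_0^\infty k_n(y)\,dy=M_n(1)\le C$. Fatou's lemma therefore gives the case $\varphi=0$. In general,
$$e^{i\varphi}k(ye^{i\varphi})-k(y)=\frac1{2\pi i}\int_LM(s)\,\Gamma(s)\,\big(e^{i\varphi(1-s)}-1\big)\,y^{-s}\,ds .$$
On $L$ we have $|e^{i\varphi(1-s)}-1|\le C|t|e^{\pi|t|}$ and $\int_0^1|y^{-s}|\,dy=1/|t|$. So the $L^1(0,1)$ norm of the left side is at most $C\int_{\mathbb R}|\Gamma(s)|e^{\pi|t|}dt$, which is finite by (4). ∎

## 3. Proof of the theorem

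Both (1) and the right side of (2) are invariant under $(x,a,b)\mapsto(-x,-a,-b)$. To see this, substitute $(u,v)\mapsto(-u,-v)$ in (1) and $t\mapsto-t$ in (2). So we assume $b>0$. All estimates below are uniform for $(a,b)$ in compact subsets of $\mathbb C\times(0,\infty)$.

### The contour

Put
$$F(u)=ue^{V(u)},\qquad r=|g|.$$
For $R>0$, let $\gamma(R)$ be the point of the closed upper semicircle $|u|=R$ that is nearest to the line $\operatorname{Re}u=x/2$. Thus $\gamma$ runs along the real axis from $0$ to $x/2$ and then straight up.

**Lemma 2.** *We have $\gamma(r)=g$, and*
$$|F(\gamma(R))|<|F(g)|\le|F(v)|\qquad\text{whenever }R\ne r\text{ and }|v|=r.\tag{6}$$

*Proof.* Completing the square gives
$$\log|F(u)|=\log|u|-\tfrac12|u|^2+\big(\operatorname{Re}u-\tfrac x2\big)^2-\tfrac14x^2 .$$
So the minimum of $\log|F|$ on the circle $|u|=R$ is attained at $\gamma(R)$ and equals
$$m(R)=\log R-\tfrac12R^2+\big(\tfrac{|x|}2-R\big)_+^2-\tfrac14x^2 .$$
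Differentiating,
$$R\,m'(R)=1-\psi(R),\qquad\psi(R)=R\max(R,\,|x|-R).$$
The function $\psi$ is strictly increasing, since it equals $R(|x|-R)$ up to $R=|x|/2$ and $R^2$ afterwards.

By its definition, either $g$ has real part $x/2$ and $r=1$, or $g$ lies between $0$ and $x/2$ and $r(|x|-r)=1$. Either way, $g=\gamma(r)$ and $\psi(r)=1$. Hence $\log|F(g)|=m(r)$, and $r$ is the unique maximum point of $m$. This is (6). ∎

The monotonicity of $Rm'(R)$ is an instance of Hadamard's three circles theorem, applied to $1/F$.

Since $F(0)=0$, we can fix $\varepsilon\in(0,r)$ with $|F|<|F(g)|$ on $|u|\le\varepsilon$. Define a contour $\Sigma$ in $D$ as follows:

- come in from infinity along the conjugate curve $\bar\gamma$ until $|u|=\varepsilon$;
- follow the arc $\varepsilon e^{i\varphi}$, $|\varphi|\le\arg\gamma(\varepsilon)$, counterclockwise;
- go out to infinity along $\gamma$.

On the negative axis, $\gamma$ lies on the upper bank and $\bar\gamma$ on the lower bank. By Lemma 2,
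$$q(u):=|F(u)/F(g)|<1\qquad\text{on }\Sigma\setminus\{g,\bar g\}.$$

### The limit

In (1), the factor $(1-(u/v)^n)/(v-u)$ is a polynomial in $u$ and $1/v$. By (3), the integrand has Gaussian decay in $u$ in vertical strips. We may therefore move $u$ to $\Sigma$ and $v$ to the circle $|v|=r$. Applying Cauchy's formula in $v$ to the term $1/(v-u)$ gives
$$K_n(a,b)=\frac1{2\pi i}\int_{\Sigma\cap\{|u|<r\}}J_n(-au)\,k_n(bu)\,du-E_n,\tag{7}$$
where
$$E_n=\int_\Sigma\frac{du}{2\pi i}\oint_{|v|=r}\frac{dv}{2\pi i}\,\Big(\frac{F(u)}{F(v)}\Big)^{n}\,\frac{J_n(-av)\,k_n(bu)}{v-u}.$$

If $\varphi$ is the angle between $u$ and $v$, then $|v-u|$ is at least $\big||u|-r\big|$ and at least $r|\sin\varphi|$. Hence, for $0<\delta<1$,
$$\oint_{|v|=r}\frac{|dv|}{|v-u|}\le\frac{r^\delta}{\big||u|-r\big|^{\delta}}\int_0^{2\pi}|\sin\varphi|^{\delta-1}d\varphi\le\frac{2\pi}{\delta\,\big||u|-r\big|^{\delta}}.\tag{8}$$
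Take $\delta=1/4$. By Lemma 1 and the inequality $|F(v)|\ge|F(g)|$,
$$|E_n|\le C\int_\Sigma\frac{q(u)^n\,e^{C|u|}}{\big||u|-r\big|^{1/4}}\,|du|.\tag{9}$$

The integrand decreases to $0$ as $n\to\infty$ at every point other than $g$ and $\bar g$. We check that it is integrable for $n=1$. At infinity, $q$ has Gaussian decay. On any straight line, $|u|^2-r^2$ is a quadratic polynomial in arc length, so the singularities at $g$ and $\bar g$ are at worst inverse square roots. By dominated convergence, $E_n\to0$.

The path in (7) lies in a fixed compact subset of $D$. Lemma 1 now gives
$$\lim_{n\to\infty}K_n(a,b)=\frac1{2\pi i}\int_{\bar g}^{g}J(-au)\,k(bu)\,du,\tag{10}$$
with the integral taken along $\Sigma$.

### The two terms

Let $\varepsilon\to0$ in (10). The contribution of the small arc vanishes by (3). The integrals over the straight pieces converge absolutely by Lemma 1(c). There remain the vertical segment from $\bar g$ to $g$ and the real segment from $\xi$ to $0$ and back.

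The vertical segment, parametrised by $u=\xi+i\eta t$, gives the second term of (2).

If $\xi\ge0$, the two passes along the real segment cancel. If $\xi<0$, the inward pass is on the lower bank and the outward pass on the upper bank. With $u=\xi t$, they add up to
$$|\xi|\int_0^1J(-\xi at)\,\frac{k(|\xi|bt\,e^{-i\pi})-k(|\xi|bt\,e^{i\pi})}{2\pi i}\,dt=|\xi|\,K^G(-\xi a,|\xi|b).$$
This is the first term of (2), and the theorem is proved. ∎

## 4. Two complements

The proof above does not use this section. We show that the same method recovers two side results of [1].

### The size of the remainder

The theorem asserts no rate, since (A1) supplies none. However, [1] bounds its remainder by $O(n^{-1/p}\log n)$, with $p=2$ for $|x|\ne2$ and $p=3$ for $|x|=2$. The same bounds hold for $E_n$.

If $|x|\neq2$, then $m''(r)<0$. If $|x|=2$, then $m'(R)=(1-R)^2/R$ for $R\le1$. In that case we tilt the vertical half-lines of $\Sigma$ to $g(1+te^{\pm i\pi/3})$, $t\ge0$, before splitting (1). This leaves the first term of (7), and hence $E_n$, unchanged. On the new half-lines,
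$$\frac{d}{dt}\log q=-\frac{t^2(2+t)}{2(1+t+t^2)}.$$

In both cases, near $g$ and $\bar g$, the radius $R=|u|$ satisfies $|du|\le C\,|dR|$ and $q\le\exp(-c|R-r|^p)$. The rest of the contour contributes an exponentially small amount. Taking $\delta=1/\log n$ in (8) gives, for large $n$,
$$|E_n|\le C\log n\int_0^\infty e^{-cn\tau^p}\tau^{-\delta}\,d\tau+Ce^{-cn}=O(n^{-1/p}\log n).$$

### The meaning of $K^G$

Let $\hat K_n(a,b)$ be the biorthogonal correlation kernel of $nGG^*$, polynomial in $a$. We show that $\hat K_n(a,b)\to K^G(a,b)$ for $b>0$, which is [1, Proposition 2.8]. It is the case $V(u)=u$ of Section 3.

Put $W(p)=p^{-1}\omega_n(b/p)$ and $Q_j(b)=W^{(j)}(n)$, and define polynomials $P_j$ by $\sum_jP_j(a)v^j=e^{-nv}J_n(-av)$. The functions $Q_0,\dots,Q_{n-1}$ span the weights of $nGG^*$. Since $\int_0^\infty b^lW(p)\,db=M_n(l+1)p^l$ for $0\le l<n$,
$$\int_0^\infty J_n(-bv)\,Q_j(b)\,db=\partial_p^j\sum_{l<n}\frac{(pv)^l}{l!}\Big|_{p=n}=v^je^{nv}+O(v^n).$$
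So the $P_i$ and $Q_j$ with $i,j<n$ are biorthonormal, and $\hat K_n(a,b)=\sum_{j<n}P_j(a)Q_j(b)$.

Next, $k_n(bu)=\int_0^\infty e^{-pu}W(p)\,dp$. Laplace inversion gives
$$W(p)=\lim_{\tau\downarrow0}\frac1{2\pi i}\int_{1+i\mathbb R}e^{\tau u^2+pu}\,k_n(bu)\,du .$$
For $p>2e^\pi b$, the bound (3) lets us tilt the ends of the line to the directions $\pm2\pi/3$, set $\tau=0$, and fold the ends onto the negative axis. The result is the contour $\Sigma$ built from $\gamma(R)=Re^{i\pi}$. Differentiating in $p$ and summing over $j$ shows that, for large $n$, $\hat K_n$ is the integral (1) with $V(u)=u$ and $u\in\Sigma$.

For $F(u)=ue^u$, inequality (6) holds with $g=-1$, because $Re^{-R}<e^{-1}\le|ve^v|$ for $R\ne1$ and $|v|=1$. The rest of Section 3 applies, with (9) dominated by its integrand at a large fixed $n$. The limit is the right side of (2) with $\xi=-1$ and $\eta=0$, which is $K^G(a,b)$.

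## References

1. M. Kieburg, *Hard edge statistics of products of Pólya ensembles and shifted GUE's*, J. Approx. Theory (2022); arXiv:1909.04593.
2. M. Kieburg, *Products of complex rectangular and Hermitian random matrices*, Adv. Pure Appl. Math. (2020); arXiv:1908.09408.
3. M. Kieburg, *Additive matrix convolutions of Pólya ensembles and polynomial ensembles*, Random Matrices Theory Appl.; arXiv:1710.09481.
4. P. J. Forrester, J. R. Ipsen and D.-Z. Liu, *Matrix product ensembles of Hermite type and the hyperbolic Harish-Chandra–Itzykson–Zuber integral*, Ann. Henri Poincaré (2018); arXiv:1702.07100.
5. D.-Z. Liu, *Spectral statistics for product matrix ensembles of Hermite type with external source*, arXiv:1706.06189.
6. P. J. Forrester and S.-H. Li, *Rate of convergence at the hard edge for various Pólya ensembles of positive definite matrices*, Integral Transforms Spec. Funct. (2022); arXiv:2008.01319.
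7. M. Allard, *Hard edge asymptotics of correlation functions between singular values and eigenvalues*, arXiv:2501.15765.
8. T. Claeys and J. Zhang, *Biorthogonal ensembles of derivative type*, arXiv:2601.18427.
9. A. Okounkov, *Symmetric functions and random partitions*, arXiv:math/0309074.
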